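\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\mE{\mathbb{E}}
\def\mR{\mathbb{R}}
\def\one{\mathbf{1}}

\begin{document}

\title{A short proof of the exact convergence rate of \\ generalized ratio consensus algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ratio consensus goes back to the push-sum algorithm of Kempe, Dobra and Gehrke (2003) and the weighted gossip algorithm of B\'en\'ezit et al.\ (2010). For protocols given by a stationary, ergodic, sequentially primitive sequence of non-negative matrices, Gerencs\'er and Gerencs\'er (2022) proved that the error decays almost surely at least at the rate of the Lyapunov spectral gap, and that this rate is sharp. We prove both claims in about a page, from Oseledec's theorem and the pointwise ergodic theorem. The error is monotone, so it suffices to estimate it at times when the weights of all nodes are comparable, and such times have positive density. The proof needs none of the additional independence, boundedness, moment or mixing assumptions of the original theorems, and it gives the exact rate for every pair of initial vectors.
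\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{The setup}

Ratio consensus algorithms, proposed in \cite{kempe} and generalized in \cite{benezit}, compute averages over a directed network with asynchronous communication. Each of $p\ge2$ nodes holds a value and a weight. These form the vectors $x\in\mR^p$ and $w\in\mR^p$, with $w\ge0$, $w\ne0$. At time $n$ both vectors are multiplied by the same random non-negative matrix $A_n$, so that
\[
x_n=M_nx,\qquad w_n=M_nw,\qquad M_n:=A_nA_{n-1}\cdots A_1 .
\]
Node $i$ reads out the ratio $x_n^i/w_n^i$. The question, raised in \cite{benezit}, is how fast these ratios approach a common limit.

Superscripts denote coordinates and subscripts denote time. For any $z\in\mR^p$ we write $z_n=M_nz$, with $z_0=z$. Inequalities between vectors or matrices are entrywise, $e_k$ is the $k$-th unit vector, $\one$ is the vector of ones, and $\log0=-\infty$.

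\subsection{Earlier work and the present approach}

The rate of linear gossip was related to Lyapunov exponents by Picci and Taylor \cite{picci}. For weighted gossip with i.i.d.\ column-stochastic matrices, Iutzeler, Ciblat and Hachem \cite{iutzeler} bounded the rate along a random subsequence of times. The question was settled by Gerencs\'er and Gerencs\'er \cite{GG}, who showed that the rate is the spectral gap $\lambda_1-\lambda_2$. Their upper bound is stated under three alternative sets of conditions (Theorems 12, 14 and 16), and its sharpness is their Theorem 21.

The obstacle is that the denominators $w_n^i$ may be small. The proof in \cite{GG} shows that the quotients $M_n^{ik}/M_n^{jk}$ are sub-exponential along the whole time axis. This takes a separate argument for each set of conditions, using backward waiting times, Wald's identity or a maximal inequality. The estimate is then transferred to the singular vectors of $M_n$, with the help of time reversal. Sharpness is derived from a theorem on normalized products, proved with exterior powers following Atar and Zeitouni \cite{atar}. The later papers \cite{computable,markov} use the same sub-exponential estimate, and Gerencs\'er and Szemer\'edi \cite{GS} adapt the whole scheme to matrices with zero rows. We know of no other proof.

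We avoid this estimate altogether. Write $x=cw+z$, where $z$ grows more slowly than $w$. The error at time $n$ is then $\max_i|z_n^i|/w_n^i$, and it is non-increasing. It is never less than the quotient of the norms of $z_n$ and $w_n$. Just after a block of matrices with comparable rows, it is at most a constant times that quotient. Such blocks occur with positive frequency, and so the two quantities have the same exponent.

The closest precedent is \cite{iutzeler}. There, too, the weights are controlled only at the ends of positive blocks, and monotonicity of the error is used to deduce convergence. The splitting $x=cw+z$ appears for column-stochastic matrices in \cite{iutzeler,computable}, and monotonicity also in \cite{GH} and \cite[Lemma 18]{GG}. Interpolating a monotone sequence between times whose ratio tends to $1$ is a familiar device from proofs of the strong law of large numbers. Our contribution is to combine these ingredients with the Oseledec filtration, which yields the upper bound and its sharpness from a single chain of inequalities.

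The paper proceeds as follows. Sections \ref{sec:prelim} and \ref{sec:prim} contain the preliminaries, Section \ref{sec:main} states the results, and Section \ref{sec:ps} specializes them to push-sum. The main theorem is proved in Section \ref{sec:proofs}, using only Proposition \ref{prop:osel} and Lemma \ref{lem:good}. Section \ref{sec:gap} gives short proofs of two further results of \cite{GG} on the spectral gap. A discussion and an appendix on matrices with zero rows close the paper.

\section{Technical preliminaries}
\label{sec:prelim}

We use the norm $|z|=\max_i|z^i|$ and the induced matrix norm, so that $\|M\|=|M\one|$ for $M\ge0$. The choice of norm does not affect any exponent below.

\begin{proposition}[Oseledec's theorem, \cite{oseledec,raghunathan,ruelle}]
\label{prop:osel}
Let $(A_n)$, $n\ge1$, be a strictly stationary, ergodic sequence of real $p\times p$ matrices with $\mE\log^+\|A_1\|<\infty$. There are constants $\infty>\lambda_1\ge\dots\ge\lambda_p\ge-\infty$ such that the following hold with probability $1$ (w.p.1).
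\begin{enumerate}
\item[(a)] $\frac1n\log\|M_n\|\to\lambda_1$.
\item[(b)] The limit $\lambda(z):=\lim_n\frac1n\log|M_nz|$ exists for all $z\in\mR^p$, and for $z\ne0$ it is one of the $\lambda_k$.
\item[(c)] For each $k$, the set $\{z:\lambda(z)\le\lambda_k\}$ is a linear subspace of dimension $\#\{j:\lambda_j\le\lambda_k\}$.
\end{enumerate}
\end{proposition}

If $\lambda_1>-\infty$, then
\[
H:=\{z:\lambda(z)<\lambda_1\}
\]
is a proper subspace, and it is a hyperplane exactly when $\lambda_1>\lambda_2$. In that case $\lambda(z)\le\lambda_2$ on $H$, and we let $v$ be a row vector of Euclidean length $1$ with kernel $H$. If moreover $\lambda_2>-\infty$, then
\[
H':=\{z:\lambda(z)<\lambda_2\}
\]
is a subspace of $H$ of dimension at most $p-2$.

\begin{remark}
Up to sign, $v$ is the vector $v^{1\cdot}$ of \cite{GG}, defined there as the limit of the top right singular vectors $v_n^{1\cdot}$ of $M_n$. Indeed, in Euclidean norms $|v_n^{1\cdot}z|\le\|M_nz\|_2/\|M_n\|_2$, which tends to $0$ for $z\in H$. So every limit point of $v_n^{1\cdot}$ is $\pm v$.
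\end{remark}

\section{Sequential primitivity and good times}
\label{sec:prim}

A non-negative matrix is \emph{allowable} if none of its rows or columns is zero. The following hypothesis is the common part of the assumptions of all the main theorems of \cite{GG}.

\begin{condition}
\label{cond:main}
The sequence $(A_n)$ is strictly stationary and ergodic, its terms are non-negative and allowable, and $\mE\log^+\|A_1\|<\infty$. It is also \emph{sequentially primitive}, meaning that $\psi:=\min\{n\ge1:M_n>0\}$ is finite w.p.1.
\end{condition}

Since no $A_n$ has a zero row, we have $M_n>0$ for all $n\ge\psi$. Hence $w_n>0$, and the ratios are well defined from time $\psi$ on.

Call a matrix $B$ \emph{$K$-balanced} if $B>0$ and $B^{ik}\le KB^{jk}$ for all $i,j,k$. For such a matrix,
\begin{equation}
\label{eq:bal}
(Bu)^i\le K\,(Bu)^j\qquad\text{for all } u\ge0 \text{ and all } i,j .
\end{equation}
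Every positive matrix is $K$-balanced for some integer $K\ge2$. So countably many events of the form $\{M_m\text{ is $K$-balanced}\}$ cover $\{\psi<\infty\}$, and we can fix $m\ge1$ and $K\ge2$ with
\[
\theta:=P(M_m\text{ is $K$-balanced})>0 .
\]
We call a time $n\ge m$ \emph{good} if $A_nA_{n-1}\cdots A_{n-m+1}$ is $K$-balanced.

\begin{lemma}
\label{lem:good}
Assume Condition \ref{cond:main}. Let $N_n$ be the number of good times up to $n$, and let $s(n)$ be the last of them. Then $N_n/n\to\theta$ and $s(n)/n\to1$ w.p.1.
\end{lemma}

\begin{proof}
The first claim is the pointwise ergodic theorem for the indicators of good times. It implies that $s=s(n)$ is defined for large $n$ and tends to infinity. Since $N_s=N_n$, we get $s/n=(N_n/n)/(N_s/s)\to\theta/\theta=1$.
\end{proof}

\section{The rate of generalized ratio consensus}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Assume Condition \ref{cond:main} and $\lambda_1>\lambda_2$. Then w.p.1 the sign of $v$ can be chosen so that $v>0$, and the following hold simultaneously for all $x\in\mR^p$ and all $w\ge0$, $w\ne0$, with $c:=vx/vw$.
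\begin{enumerate}
\item[(i)] The error has an exact exponent, bounded by the spectral gap:
\begin{equation}
\label{eq:main}
\lim_{n\to\infty}\frac1n\log\max_i\left|\frac{e_i^\top M_nx}{e_i^\top M_nw}-\frac{vx}{vw}\right|
=\lambda(x-cw)-\lambda_1\le-(\lambda_1-\lambda_2).
\end{equation}
\item[(ii)] The inequality in \eqref{eq:main} is an equality unless $\lambda_2>-\infty$ and $x$ lies in the proper subspace $\mR w+H'$.
\end{enumerate}
Consequently, for Lebesgue-almost every pair $(x,w)\in\mR^p\times\mR^p_+$, the limit in \eqref{eq:main} equals $-(\lambda_1-\lambda_2)$ w.p.1.
\end{theorem}

Theorems 12, 14 and 16 of \cite{GG} assert the upper bound in \eqref{eq:main}. They assume the hypotheses above and, in addition, one of the following:
\begin{itemize}
\item the $A_n$ are i.i.d., with a logarithmic moment condition on the smallest positive entry;
\item $\mE\psi<\infty$, and the positive entries are bounded away from $0$ and $\infty$;
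\item $\mE\psi<\infty$, and the logarithms of the extreme positive entries satisfy a mixing condition of order greater than $4$.
\end{itemize}
Theorem 21 of \cite{GG} is the last sentence of Theorem \ref{thm:main}, for $x\ge0$ and under the same additional assumptions. Thus Theorem \ref{thm:main} contains all four results.

The hypothesis $\lambda_1>\lambda_2$ holds whenever $\lambda_1>-\infty$, see Theorem \ref{thm:gap} below. This gives the following form of \cite[Theorem 19]{GG}.

\begin{corollary}
\label{cor:stoch}
Assume Condition \ref{cond:main}, and let every $A_n$ be column-stochastic. Then $\lambda_1=0>\lambda_2$, and Theorem \ref{thm:main} holds with $c=\one^\top x/\one^\top w$.
\end{corollary}

\section{The case of push-sum with packet loss}
\label{sec:ps}

Consider a strongly connected directed graph on the $p$ nodes. At each step, independently of the past, an edge $(i,j)$ is chosen from a fixed distribution that charges every edge. Node $i$ sends the fraction $\alpha_{ji}\in(0,1)$ of its value and weight to node $j$, and the packet is lost with probability $r_{ij}<1$. Thus $A_n$ is the identity matrix with its $i$-th column replaced by $(1-\alpha_{ji})e_i+\alpha_{ji}e_j$ if the packet arrives, and by $(1-\alpha_{ji})e_i$ if it is lost. We recover \cite[Theorem 22]{GG}.

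\begin{corollary}
\label{cor:ps}
For this protocol $\lambda_1>\lambda_2$, and the conclusions of Theorem \ref{thm:main} hold. Without packet loss, Corollary \ref{cor:stoch} applies.
\end{corollary}

\begin{proof}
The $A_n$ are i.i.d., take finitely many values, and have positive diagonals. So a positive entry of $M_n$ stays positive, and a successful transmission along $(i,j)$ makes row $j$ positive wherever row $i$ is. After $p-1$ successful sweeps through all the edges, the product is positive. This finite pattern occurs w.p.1, which verifies Condition \ref{cond:main}. Finally, $M_n^{11}\ge(1-\max\alpha_{ji})^n$ gives $\lambda_1>-\infty$, and Theorem \ref{thm:gap} applies.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:stoch}}
\label{sec:proofs}

Fix a realization for which $\psi<\infty$ and the conclusions of Proposition \ref{prop:osel} and Lemma \ref{lem:good} hold. These realizations form a set of probability $1$ that does not depend on the initial vectors.

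\begin{lemma}
\label{lem:key}
Assume Condition \ref{cond:main} and $\lambda_1>-\infty$, and let $w\ge0$, $w\ne0$. Then $\lambda(w)=\lambda_1$, and for every $z\in\mR^p$ the sequence $R_n:=\max_i|z_n^i|/w_n^i$, $n\ge\psi$, satisfies
\[
\lim_{n\to\infty}\frac1n\log R_n=\lambda(z)-\lambda_1 .
\]
\end{lemma}

\begin{proof}
Since $M_\psi w>0$, we have $M_\psi w\ge aM_\psi\one$ for some $a>0$. Non-negative matrices preserve inequalities, so $M_nw\ge aM_n\one$ for all $n\ge\psi$. Hence $a\|M_n\|\le|w_n|\le|w|\,\|M_n\|$, and $\lambda(w)=\lambda_1$.

Next, $R_n$ is the least $t\ge0$ such that $-tw_n\le z_n\le tw_n$. Multiplication by $A_{n+1}$ preserves these inequalities, so $R_n$ is non-increasing.

Let $n$ be so large that the last good time $s=s(n)$ is at least $\psi$. Applying \eqref{eq:bal} with $u=w_{s-m}$, we get $w_s^i\ge|w_s|/K$ for every $i$. Therefore
\begin{equation}
\label{eq:sandwich}
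\frac{|z_n|}{|w_n|}\;\le\;R_n\;\le\;R_s\;\le\;K\,\frac{|z_s|}{|w_s|}.
\end{equation}
Take logarithms and divide by $n$. Since $s/n\to1$, both ends tend to $\lambda(z)-\lambda(w)=\lambda(z)-\lambda_1$, also when $\lambda(z)=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assumption $\lambda_1>\lambda_2$ implies $\lambda_1>-\infty$. By Lemma \ref{lem:key}, no $w\ge0$, $w\ne0$, lies in $H$, that is, $vw\ne0$. These vectors $w$ form a convex set containing every $e_k$. So $vw$ has constant sign on this set, and we may take $v>0$.

Put $z=x-cw$. Then $vz=0$, so $z\in H$ and $\lambda(z)\le\lambda_2$. Moreover,
\[
\max_i\left|\frac{x_n^i}{w_n^i}-c\right|=\max_i\frac{|z_n^i|}{w_n^i}=R_n ,
\]
and (i) follows from Lemma \ref{lem:key}.

If the inequality in \eqref{eq:main} is strict, then $\lambda_2>-\infty$ and $z\in H'$. In that case $x\in\mR w+H'$, a subspace of dimension at most $p-1$. This is (ii).

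Finally, $c=\lim_n x_n^1/w_n^1$ is jointly measurable in $(x,w)$ and the realization $\omega$, and hence so is the limit in \eqref{eq:main}. By (ii), for almost every $\omega$ and every $w$, the set of $x$ giving strict inequality is Lebesgue-null. Fubini's theorem yields the last claim.
\end{proof}

The inequalities $-R_nw_n\le z_n\le R_nw_n$ also give $|q^\top x_n/q^\top w_n-c|\le R_n$ for every $q\ge0$, $q\ne0$. So the upper bound extends to these read-outs, as in \cite[Corollary 17]{GG}.

\begin{proof}[Proof of Corollary \ref{cor:stoch}]
Each $M_n$ is column-stochastic, so $1\le\|M_n\|\le p$ and $\lambda_1=0$. Theorem \ref{thm:gap} gives $\lambda_2<0$. For $z\in H$ we have $\one^\top z=\one^\top z_n\to0$. Thus $\one^\top$ vanishes on the hyperplane $H$, and is a multiple of $v$.
\end{proof}

\section{Two properties of the spectral gap}
\label{sec:gap}

The results of this section are not used in the proof of Theorem \ref{thm:main}. Whenever $w_n>0$, let $a_n$ and $b_n$ be the smallest and the largest of the ratios $x_n^i/w_n^i$. The inequalities $a_nw_n\le x_n\le b_nw_n$ survive multiplication by $A_{n+1}$, so the intervals $[a_n,b_n]$ are nested.

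The first result is \cite[Theorem 36]{GG}. Its proof is the classical contraction argument for positive blocks, compare \cite{seneta,hennion}.

\begin{theorem}
\label{thm:gap}
Assume Condition \ref{cond:main} and $\lambda_1>-\infty$. Then $\lambda_1>\lambda_2$.
\end{theorem}

\begin{proof}
Take $w=\one$, so that $w_n>0$ for all $n\ge0$, and take any $x$. Let $n$ be a good time, with block $B=A_n\cdots A_{n-m+1}$. Put $a=a_{n-m}$ and $u=x_{n-m}-aw_{n-m}\ge0$. Then
\[
\frac{x_n^i}{w_n^i}-a=\frac{(Bu)^i}{(Bw_{n-m})^i}.
\]
Applying \eqref{eq:bal} to the numerator and the denominator gives $b_n-a\le K^2(a_n-a)$. Hence
\[
b_n-a_n\le(1-K^{-2})(b_n-a)\le(1-K^{-2})(b_{n-m}-a_{n-m}).
\]

Now let $n$ be arbitrary. At least $N_n/m$ of the good times up to $n$ lie in one residue class modulo $m$, and their blocks are disjoint. So
\[
b_n-a_n\le(1-K^{-2})^{N_n/m}(b_0-a_0).
\]
Let $c$ be a point common to all the intervals, and put $z=x-c\one$. Then $|z_n|\le(b_n-a_n)|w_n|$, and Lemma \ref{lem:good} gives
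\[
\lambda(z)\le\lambda_1+\frac{\theta}{m}\log(1-K^{-2})<\lambda_1 .
\]
Since $x$ was arbitrary, $\mR^p=\mR\one+H$. Thus $H$ is a hyperplane, and $\lambda_1>\lambda_2$.
\end{proof}

The Birkhoff contraction coefficient of a positive matrix $M$ is given by the formula \cite[Theorem 3.12]{seneta}
\[
\tau(M)=\tanh\frac{\varphi(M)}4,\qquad
\varphi(M)=\max_{i,j,k,l}\log\frac{M^{ik}/M^{il}}{M^{jk}/M^{jl}} .
\]
The next result is \cite[Theorem 40]{GG}, again without the additional assumptions.

\begin{theorem}
\label{thm:birkhoff}
Assume Condition \ref{cond:main} and $\lambda_1>-\infty$. Then $\frac1n\log\tau(M_n)\to-(\lambda_1-\lambda_2)$ w.p.1.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:gap}, Theorem \ref{thm:main} applies. Take $x=e_k$, $w=e_l$ and $n\ge\psi$, and put $z=z^{(kl)}:=e_k-(v^k/v^l)e_l$. The nested intervals $[a_n,b_n]$ shrink to $c=v^k/v^l$, so $R_n\le b_n-a_n\le2R_n$. Since $a_\psi>0$, it follows that
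\[
R_n/b_\psi\le\log(b_n/a_n)\le2R_n/a_\psi .
\]
Now $\varphi(M_n)$ is the maximum of $\log(b_n/a_n)$ over $k,l$. By Lemma \ref{lem:key},
\[
\frac1n\log\varphi(M_n)\to\max_{k,l}\lambda(z^{(kl)})-\lambda_1 .
\]
The vectors $z^{(kl)}$ span $H$, so the maximum equals $\lambda_2$. In particular $\varphi(M_n)\to0$, and the claim follows from $\tanh t\sim t$ as $t\to0$.
\end{proof}

\section{Discussion and conclusion}
\label{sec:discussion}

The sub-exponential estimate on which the earlier proofs rest can fail under the hypotheses of Theorem \ref{thm:main}. Let $\varepsilon_n\in(0,1]$ be i.i.d.\ with $\mE\log\varepsilon_1=-\infty$, and let
\[
A_n=\begin{pmatrix}1&1\\ \varepsilon_n&2\varepsilon_n\end{pmatrix}.
\]
Condition \ref{cond:main} holds, and $M_n^{11}\ge1$ gives $\lambda_1\ge0$. So Theorems \ref{thm:gap} and \ref{thm:main} apply. However, $M_n^{1k}/M_n^{2k}\ge1/(2\varepsilon_n)$, and $\limsup_n\frac1n\log(1/\varepsilon_n)=\infty$ w.p.1 by the second Borel--Cantelli lemma. A very small weight at one node does no harm, because it cannot increase the largest error.

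\emph{Conclusion.} The upper bound and its sharpness both follow from \eqref{eq:sandwich}, which needs control of the weights only at good times. Stationarity, ergodicity and sequential primitivity already supply enough such times. This removes the case distinctions and the auxiliary theory of the original proof, and identifies the exponent of the error for every pair of initial vectors.

\section*{Appendix. Matrices with zero rows}

The same proof covers the setting of \cite{GS}. Modify Condition \ref{cond:main} by allowing the $A_n$ to have zero rows, and by letting $\psi$ be the first time at which every row of $M_n$ is either positive or zero. Assume that $\psi<\infty$ w.p.1 and $\lambda_1>\lambda_2$.

For $n\ge\psi$ the rows of $M_n$ are non-negative combinations of those of $M_\psi$, so they too are positive or zero. Let $I_n$ be the set of indices of the positive rows. It is non-empty since $\lambda_1>-\infty$. We have $w_n^i>0$ for $i\in I_n$, and $w_n^i=z_n^i=0$ for $i\notin I_n$.

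\begin{proposition}
In this setting Theorem \ref{thm:main} holds with the maximum in \eqref{eq:main} taken over $i\in I_n$.
\end{proposition}

\begin{proof}
Call $B$ $K$-balanced if each of its rows is positive or zero, and $B^{ik}\le KB^{jk}$ for all $i,k$ whenever row $j$ is positive. The choice of $m,K$ and Lemma \ref{lem:good} are unchanged. Define $R_n$ as a maximum over $I_n$.

The vectors $M_\psi w$ and $M_\psi\one$ have the same support, so again $M_\psi w\ge aM_\psi\one$ for some $a>0$. Also, $R_n$ is still the least $t\ge0$ with $-tw_n\le z_n\le tw_n$, and hence is non-increasing. Let $s\ge\psi$ be a good time with block $B$, and let $j\in I_s$. Since $M_s=BM_{s-m}$, row $j$ of $B$ is non-zero, and so $w_s^j\ge|w_s|/K$. Thus \eqref{eq:sandwich} and Lemma \ref{lem:key} hold, and the proof of Theorem \ref{thm:main} applies. For measurability, write $c=\lim_n\one^\top x_n/\one^\top w_n$.
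\end{proof}

This gives the rate bound of \cite{GS} and its sharpness without the sub-exponentiality condition imposed there.

\begin{thebibliography}{99}

\bibitem{kempe}
D. Kempe, A. Dobra, and J. Gehrke, ``Gossip-based computation of aggregate information,'' in \emph{Proc. 44th IEEE Symp. Foundations of Computer Science}, pp. 482--491, 2003.

\bibitem{benezit}
F. B\'en\'ezit, V. Blondel, P. Thiran, J. Tsitsiklis, and M. Vetterli, ``Weighted gossip: Distributed averaging using non-doubly stochastic matrices,'' in \emph{Proc. IEEE Int. Symp. Information Theory}, pp. 1753--1757, 2010.

\bibitem{picci}
G. Picci and T. J. Taylor, ``Almost sure exponential convergence to consensus of random gossip algorithms,'' \emph{Int. J. Robust Nonlinear Control}, vol. 23, pp. 1033--1045, 2013.

\bibitem{iutzeler}
F. Iutzeler, P. Ciblat, and W. Hachem, ``Analysis of sum-weight-like algorithms for averaging in wireless sensor networks,'' \emph{IEEE Trans. Signal Process.}, vol. 61, pp. 2802--2814, 2013.

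\bibitem{GG}
B. Gerencs\'er and L. Gerencs\'er, ``Tight bounds on the convergence rate of generalized ratio consensus algorithms,'' \emph{IEEE Trans. Automat. Control}, vol. 67, pp. 1669--1684, 2022. Statement numbers refer to arXiv:1901.11374.

\bibitem{atar}
R. Atar and O. Zeitouni, ``Lyapunov exponents for finite state nonlinear filtering,'' \emph{SIAM J. Control Optim.}, vol. 35, pp. 36--55, 1997.

\bibitem{computable}
B. Gerencs\'er, ``Computable convergence rate bound for ratio consensus algorithms,'' arXiv:2104.04802, 2021.

\bibitem{markov}
B. Gerencs\'er and M. Kornyik, ``On convergence rate bounds for Markovian push-sum algorithms,'' arXiv:2611.30824, 2026.

\bibitem{GS}
B. Gerencs\'er and L. Szemer\'edi, ``Convergence rate analysis of ratio consensus algorithms with column-allowable matrices,'' arXiv:2605.28455, 2026.

\bibitem{GH}
B. Gerencs\'er and J. M. Hendrickx, ``Push-sum with transmission failures,'' \emph{IEEE Trans. Automat. Control}, vol. 64, pp. 1019--1033, 2019.

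\bibitem{oseledec}
V. I. Oseledec, ``A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems,'' \emph{Trans. Moscow Math. Soc.}, vol. 19, pp. 197--231, 1968.

\bibitem{raghunathan}
M. S. Raghunathan, ``A proof of Oseledec's multiplicative ergodic theorem,'' \emph{Israel J. Math.}, vol. 32, pp. 356--362, 1979.

\bibitem{ruelle}
D. Ruelle, ``Ergodic theory of differentiable dynamical systems,'' \emph{Publ. Math. IH\'ES}, vol. 50, pp. 27--58, 1979.

\bibitem{seneta}
E. Seneta, \emph{Non-negative Matrices and Markov Chains}. Springer, 2006.

\bibitem{hennion}
H. Hennion, ``Limit theorems for products of positive random matrices,'' \emph{Ann. Probab.}, vol. 25, pp. 1545--1587, 1997.

\end{thebibliography}

\end{document}
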